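# Beyond the random-coding and counting bounds for almost disjunctive list-decoding codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'yachkov, Vorobyev, Polyanskii and Shchukin proved that the capacity of almost disjunctive list-decoding codes satisfies $\underline C(s)\le C_L(s)\le 1/s$, where $\underline C(s)$ is the constant-weight random-coding bound. They asked how to improve the upper bound. We show that neither bound is tight in general. A new ensemble gives $C_L(2)>0.3908$ and $C_L(3)>0.2468$, compared with $0.3832$ and $0.2455$. In the other direction, there is an absolute constant $c>0$ such that $C_L(s)\le(1-c)/s$ for all sufficiently large $s$ and all $L$. This converse is non-asymptotic and applies to every test design.

## 1. Introduction

A *code* of length $N$ and size $t\ge s+L$ is a list $F_1,\dots,F_t$ of subsets of $[N]$. An $s$-set $\mathcal S\subseteq[t]$ is *bad* if $\bigcup_{i\in\mathcal S}F_i$ contains $F_k$ for at least $L$ indices $k\notin\mathcal S$. The code is an *$(s,L,\epsilon)$-code* if at most an $\epsilon$ fraction of the $s$-sets are bad. In group-testing language, the cover (COMP) decoder returns fewer than $L$ false positives with probability at least $1-\epsilon$.

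Let $t_\epsilon(N,s,L)$ be the largest size of such a code. Following [1], the *capacity* is
$$C_L(s)=\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac{\log_2t_\epsilon(N,s,L)}N .$$
The *error exponent* is $E_L(s,R)=\limsup_N(-\log_2\epsilon_N)/N$, where $\epsilon_N$ is the least fraction of bad sets in a code of length $N$ and size $\lceil2^{RN}\rceil$. We write $h_2$ for the binary entropy in bits.

### Previous results

The main theorem of [1] gives
$$C_L(s)\ge\underline C(s):=\max_{0<p<1}c_s(p),\qquad c_s(p)=h_2(p)-\bigl(1-(1-p)^s\bigr)\,h_2\!\left(\frac p{1-(1-p)^s}\right).$$
To four decimals, $\underline C(2)=0.3832$ and $\underline C(3)=0.2455$, and $s\underline C(s)\to\ln2$. The same theorem gives a lower bound on $E_L(s,R)$ that is positive exactly when $R<\underline C(s)$. Both bounds are tight for the constant-weight ensemble. The only upper bound in [1] is the counting bound $C_L(s)\le1/s$, and improving it is the first open problem posed there.

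To my knowledge, neither capacity bound has been improved. The related results are these.

- The constant $\ln 2$ is also attained by Reed–Solomon constructions (Bassalygo and Rykov [2], Tran and Scarlett [3]). It is the exact COMP threshold for random designs of near-constant column weight (Johnson, Aldridge and Scarlett [4]).
- With an unrestricted decoder the capacity equals $1/s$ (Malyutov [5]). A better upper bound must therefore use the covering condition itself.
- Mézard and Toninelli [6] and Aldridge [7] bound the *expected* number of uneliminated items, for arbitrary designs and independently defective items. That expectation can be dominated by rare defective sets, so these results do not bound $C_L(s)$.

### New results

**Theorem 1.** *Let $Q_1,\dots,Q_s$ be independent with a common finitely supported law $\mu$ on $[0,1]$, and put $q=1-\prod_i(1-Q_i)$. For every $L\ge1$,*
$$C_L(s)\ge\Gamma_s(\mu):=\mathbb E\bigl[h_2(Q_1)-q\,h_2(Q_1/q)\bigr],$$
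*where the integrand is $0$ if $q=0$. Moreover, $E_L(s,R)>0$ for all $R<\Gamma_s(\mu)$. In particular,*
$$C_L(2)>0.3908,\qquad C_L(3)>0.2468 .$$

Point masses $\mu$ recover the bound of [1]. For $s=2,3$ we obtain exponentially small error at rates where the exponent bound of [1] is zero.

**Theorem 2.** *There are absolute constants $c>0$ and $s_0$ such that every $(s,L,\epsilon)$-code with $s\ge s_0$, length $N$ and size $t$ satisfies*
$$(1-\epsilon)\,s\log_2\frac t{s+L-1}\le(1-c)N .$$
*In particular, $C_L(s)\le(1-c)/s$ for all $s\ge s_0$ and all $L\ge1$.*

This answers the question of [1] for all large $s$, by a constant factor. The parameters $s$ and $L$ may grow with $t$. For example, if $s\ge s_0$, $t/s\to\infty$, $L=O(s)$ and $\epsilon\to0$, every design needs at least $(1+c-o(1))\log_2\binom ts$ tests.

**Corollary 3.** *The capacity $C_L(s)$ does not depend on $L$. The limit $\lim_{s\to\infty}sC_L(s)$ exists and lies in $[\ln2,\,1)$.*

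The capacity itself remains undetermined. A strict gain in Theorem 1 is established only for $s=2,3$. The constants in Theorem 2 are effective, but the proof gives an extremely small $c$ and an extremely large $s_0$.

## 2. A formula for the capacity

Let $P$ be a probability distribution on subsets of $[n]$. Let $X_1,\dots,X_s$ be independent samples from $P$, and let $Y=X_1\cup\dots\cup X_s$. Define
$$Z_P(y)=P\{F:F\subseteq y\},\qquad \Phi_s(P)=\mathbb E[-\log_2Z_P(Y)],\qquad C(s)=\sup_{n,P}\frac{\Phi_s(P)}n .$$
The next statement is an analogue of the multi-letter formulas for zero-undetected-error capacity [8, 9].

**Proposition 4.**

(a) *Every $(s,L,\epsilon)$-code satisfies $(1-\epsilon)\log_2\frac t{s+L-1}\le N\,C(s)$.*

(b) *$E_L(s,R)>0$ for every $R<C(s)$ and every $L$.*

(c) *$C_L(s)=C(s)$ for every $L$.*

(d) *$sC(s)\to\inf_k kC(k)$ as $s\to\infty$.*

*Proof.* (a) Let $P$ be the law of $F_K$, where $K$ is uniform on $[t]$. Draw $s$ independent indices. If some coincide, complete them to an $s$-set by adding uniformly random new indices. By symmetry, the resulting $s$-set is uniform. If it is not bad, then $Z_P(Y)\le(s+L-1)/t$. Since $Z_P\le1$ always, $\Phi_s(P)\ge(1-\epsilon)\log_2\frac t{s+L-1}$.

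(b) Choose $n,P,R'$ with $R<R'<\Phi_s(P)/n$, and put $k=\lfloor N/n\rfloor$. Draw $t=\lceil2^{RN}\rceil$ independent words, each consisting of independent samples from $P$ on $k$ disjoint blocks of length $n$.

Fix $s$ indices, and let $Y^{(b)}$ be the union of their words in block $b$. Given these words, any other word is covered with probability $\prod_bZ_P(Y^{(b)})$. The variables $-\log_2Z_P(Y^{(b)})$ are independent and bounded, with mean $\Phi_s(P)>nR'$. By Hoeffding's inequality, the product is at most $2^{-knR'}$ except with probability $2^{-\Omega(k)}$. The expected fraction of bad sets is therefore at most $2^{-\Omega(k)}+t2^{-knR'}=2^{-\Omega(N)}$.

(c) This follows from (a) and the construction in (b).

(d) Let $k\le s$ and $m=\lfloor s/k\rfloor$. Let $P'$ be the law of the union of $m$ independent samples from $P$. Then $Z_{P'}=Z_P^m$, and the union of $k$ independent samples from $P'$ can be realized as a subset of $Y$. Hence $\Phi_k(P')\ge m\Phi_s(P)$, so $C(k)\ge\lfloor s/k\rfloor C(s)$. Thus $\limsup_s sC(s)\le kC(k)$ for every $k$. ∎

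## 3. Proof of Theorem 1

Each word carries a label, written in a short header, and the label prescribes the word's weight in each of several blocks. A union can cover only words whose labels occur in it. The blocks are arranged so that distinct labels have independent weight profiles. This arrangement is in the spirit of the protocol sequences of Massey and Mathys [10].

Fix $M\ge s$, and let $\mathcal Q$ be the support of $\mu$. The ground set is the disjoint union of a header $[M]$ and blocks $B_{\mathbf u}$, $\mathbf u\in\mathcal Q^M$, of sizes
$$n_{\mathbf u}=\lfloor n\,\mu^{\otimes M}(\mathbf u)\rfloor .$$
It has at most $n+M$ elements. To sample a word from $P_n$, choose a uniform label $a\in[M]$ and include the header element $a$. Then, independently in each block $B_{\mathbf u}$, include a uniform subset of size $w_{\mathbf u,a}=\lfloor u_an_{\mathbf u}\rfloor$.

Condition on the labels $a_1,\dots,a_s$ of $X_1,\dots,X_s$, and suppose they are distinct. Because of the header,
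$$Z_{P_n}(Y)=\frac1M\sum_{i=1}^s\ \prod_{\mathbf u}\frac{\binom{|Y\cap B_{\mathbf u}|}{w_{\mathbf u,a_i}}}{\binom{n_{\mathbf u}}{w_{\mathbf u,a_i}}}. \tag{1}$$

Let $n\to\infty$ with $M$ fixed. Within a block, the events $\{j\notin Y\}$ are pairwise nonpositively correlated. Chebyshev's inequality gives
$$|Y\cap B_{\mathbf u}|/n_{\mathbf u}\longrightarrow q_{\mathbf u}:=1-\prod_{i=1}^s(1-u_{a_i})$$
in probability. We have $\log_2\binom yw=y\,h_2(w/y)+O(\log n)$, and $(w,y)\mapsto y\,h_2(w/y)$ extends continuously to $0\le w\le y$. Hence $-\frac1n\log_2$ of the $i$th product in (1) converges in probability to
$$\sum_{\mathbf u}\mu^{\otimes M}(\mathbf u)\bigl[h_2(u_{a_i})-q_{\mathbf u}h_2(u_{a_i}/q_{\mathbf u})\bigr]=\Gamma_s(\mu).$$
The equality holds because $u_{a_1},\dots,u_{a_s}$ are independent under $\mu^{\otimes M}$.

So, given distinct labels, $-\frac1n\log_2Z_{P_n}(Y)\to\Gamma_s(\mu)$ in probability. This variable is always nonnegative, and the labels are distinct with probability at least $1-\binom s2/M$. Therefore
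$$C(s)\ge\liminf_{n\to\infty}\frac{\Phi_s(P_n)}{n+M}\ge\Bigl(1-\tbinom s2/M\Bigr)\Gamma_s(\mu).$$
Let $M\to\infty$ and apply Proposition 4(b),(c).

For the numerical bounds, let $\mu$ give mass $\alpha$ to $p$ and mass $1-\alpha$ to $0$. Then
$$\Gamma_s(\mu)=\sum_{k=1}^s\binom{s-1}{k-1}\alpha^k(1-\alpha)^{s-k}c_k(p).$$

For $s=2$, take $p=1/3$ and $\alpha=0.85$. Here $c_1=h_2(1/3)>0.91829$ and $c_2=h_2(1/3)-\frac59h_2(3/5)>0.37887$, so
$$\Gamma_2(\mu)>0.1275\cdot0.91829+0.7225\cdot0.37887>0.3908 .$$

For $s=3$, take $p=0.27$ and $\alpha=0.73$. Here $c_1>0.84146$, $c_2>0.38260$ and $c_3>0.23644$, so
$$\Gamma_3(\mu)>0.053217\cdot0.84146+0.287766\cdot0.38260+0.389017\cdot0.23644>0.2468 .\qquad∎$$

## 4. Three entropy lemmas

From now on, entropy $H$, mutual information $I$ and the binary entropy $h$ are in nats. Random sets are subsets of a finite ordered set and are identified with their indicator vectors. We write $U_{-j}$ for all coordinates of $U$ except $j$, and $U_{<j}$ for those preceding $j$. The *thinning* $T_\gamma A$ is obtained by deleting each element of $A$ independently with probability $\gamma$.

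We use the following standard fact twice: if a distribution $\pi$ is supported on a set $\mathcal E$, then for every distribution $\sigma$,
$$D(\pi\|\sigma)\ge-\ln\sigma(\mathcal E). \tag{2}$$

The first lemma is a form of Shearer's inequality [11].

**Lemma 5.** *If $U$ and $B$ are independent and $\Pr(j\in B)\le b$ for all $j$, then $H(U\setminus B\mid B)\ge(1-b)H(U)$.*

*Proof.* By the chain rule, and because conditioning reduces entropy, the left side is at least $\sum_j\Pr(j\notin B)\,H(U_j\mid U_{<j})$. ∎

The second lemma says that if thinning adds little entropy, the elements of the thinned set are hard to predict from its other coordinates.

**Lemma 6.** *For any random set $A$, the function $f(\gamma)=H(T_\gamma A)$ is concave on $[0,1]$. Moreover, let $0<\gamma<1$, $U=T_\gamma A$ and $p_j=\Pr(U_j=1\mid U_{-j})$. Then*
$$\sum_j\mathbb E\bigl[-p_j\ln(1-p_j)\bigr]\le f(\gamma)+(1-\gamma)\,\frac{f(\gamma)-f(0)}\gamma . \tag{3}$$

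*Proof.* First give each coordinate its own retention probability $\theta_j\in(0,1)$. The law of $U$ is polynomial in these parameters and has fixed support, so $H(U)$ is smooth in them. Put $r_j=\Pr(A_j=1\mid U_{-j})$. Then
$$H(U)=H(U_{-j})+\mathbb E\,h(\theta_jr_j),$$
and the law of $(U_{-j},r_j)$ does not depend on $\theta_j$. Summing the partial derivatives at $\theta_j\equiv\theta$ gives
$$\frac{d}{d\theta}H(T_{1-\theta}A)=\sum_j\mathbb E\,\varphi_\theta(r_j^\theta),\qquad \varphi_\theta(r)=r\ln\frac{1-\theta r}{\theta r}. \tag{4}$$

The function $\varphi_\theta(r)$ is nonincreasing in $\theta$. It is concave in $r\in[0,1]$, because $-r\ln(\theta r)$ and $r\ln(1-\theta r)$ are both concave.

For $\theta<\theta'$, realize $U^\theta$ as a further thinning of $U^{\theta'}$. Then $r_j^\theta=\mathbb E[r_j^{\theta'}\mid U^\theta_{-j}]$. Jensen's inequality gives
$$\mathbb E\,\varphi_\theta(r_j^\theta)\ge\mathbb E\,\varphi_\theta(r_j^{\theta'})\ge\mathbb E\,\varphi_{\theta'}(r_j^{\theta'}).$$
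So the derivative (4) is nonincreasing. Since $f$ is continuous on $[0,1]$, it is concave there.

Now $p_j=(1-\gamma)r_j$, so (4) can be rewritten as
$$\sum_j\mathbb E[-p_j\ln(1-p_j)]=\sum_j\mathbb E[-p_j\ln p_j]+(1-\gamma)f'(\gamma).$$
The sum on the right is at most $\sum_jH(U_j\mid U_{-j})\le f(\gamma)$. Concavity gives $f'(\gamma)\le(f(\gamma)-f(0))/\gamma$. ∎

The third lemma says that two independent copies of an unpredictable set become dependent once their union is known.

**Lemma 7.** *Let $U,U'$ be independent and identically distributed. Put $p_j=\Pr(U_j=1\mid U_{-j})$, $a_j=\mathbb Ep_j$ and $v_j=\mathbb E[p_j(1-p_j)]$. For $0<\eta\le1/4$,*
$$I(U;U'\mid U\cup U')\ge\sum_j\bigl(\eta v_j^2-\eta^2a_j^2\bigr).$$

*Proof.* Let $W=U\cup U'$ and $\mathcal F_j=(W,U_{<j},U'_{<j})$. The chain rule gives
$$I(U;U'\mid\mathcal F_j)\ge I(U_j;U'_j\mid\mathcal F_j)+I(U;U'\mid\mathcal F_{j+1}).$$
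Hence $I(U;U'\mid W)\ge\sum_jI(U_j;U'_j\mid\mathcal F_j)$.

For a distribution $\pi$ on $\{0,1\}^2$, let $i(\pi)$ be the mutual information of its two bits, and put
$$\psi(\pi)=\eta\min(\pi_{01},\pi_{10})-\eta^2\pi_{11}.$$
We claim that $i(\pi)\ge\psi(\pi)$ whenever $\pi_{00}\in\{0,1\}$. If $\pi_{00}=1$, both sides vanish. If $\pi_{00}=0$, the product of the marginals gives mass $\pi_{01}\pi_{10}$ to $(0,0)$. By (2),
$$i(\pi)\ge-\ln(1-\pi_{01}\pi_{10})\ge\pi_{01}\pi_{10}.$$
This proves the claim if $\max(\pi_{01},\pi_{10})\ge\eta$. Otherwise $\pi_{11}\ge1/2$, and with $y=\min(\pi_{01},\pi_{10})$ we have
$$\pi_{01}\pi_{10}\ge y^2\ge\eta y-\eta^2/4\ge\psi(\pi).$$

Let $\pi^{\mathcal F}$ be the conditional law of $(U_j,U'_j)$ given $\mathcal F_j$. The claim applies to it, because $\mathcal F_j$ determines $W_j$. Let $\pi^{\mathcal G}$ be the conditional law given the finer information $(W_j,U_{-j},U'_{-j})$. Since $\psi$ is concave,
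$$I(U_j;U'_j\mid\mathcal F_j)\ge\mathbb E\,\psi(\pi^{\mathcal F})\ge\mathbb E\,\psi(\pi^{\mathcal G}).$$

Given $(U_{-j},U'_{-j})$, the bits $U_j,U'_j$ are independent with means $p_j,p'_j$, where $p'_j$ is an independent copy of $p_j$. Since $\psi$ is positively homogeneous and does not involve $\pi_{00}$,
$$\mathbb E\,\psi(\pi^{\mathcal G})=\mathbb E\bigl[\eta\min\{p_j(1-p'_j),\,p'_j(1-p_j)\}-\eta^2p_jp'_j\bigr].$$
The minimum is at least $p_j(1-p_j)\,p'_j(1-p'_j)$. By independence, the right side is at least $\eta v_j^2-\eta^2a_j^2$. ∎

## 5. Proof of Theorem 2

Write $\ell=\ln2$. By Proposition 4(a), it suffices to find absolute constants $\delta>0$ and $s_0$ such that, for $s\ge s_0$, no distribution $P$ on subsets of any $[N]$ satisfies
$$\mathbb E[-\ln Z_P(Y)]\ge(\ell-\delta)N/s. \tag{5}$$
The theorem then holds with $c=\delta/\ell$. Assume (5); the constants are chosen in Step 3.

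Step 1 shows that thinning a union of $m$ words can add almost no entropy. Step 2 deduces from Lemmas 6 and 7 that merging two thinned unions loses a definite amount of entropy. Step 3 adds up these losses over many doublings of $m$ and reaches a contradiction.

### Step 1. Thinning adds almost no entropy

Let $V$ be any random set with $X_i\subseteq V\subseteq Y$. Given $V$, the word $X_i$ is supported on subsets of $V$. By (2),
$$I(X_i;V)\ge\mathbb E[-\ln Z_P(V)]\ge\mathbb E[-\ln Z_P(Y)]\ge(\ell-\delta)N/s.$$
(Passing to an auxiliary output on which the decoder still succeeds is an idea also used in converses for mismatched decoding [12].) The $X_i$ are independent, so for any $\mathcal I\subseteq[s]$ with $\bigcup_{i\in\mathcal I}X_i\subseteq V\subseteq Y$,
$$I\bigl((X_i)_{i\in\mathcal I};V\bigr)\ge\sum_{i\in\mathcal I}I(X_i;V)\ge\frac{|\mathcal I|}s(\ell-\delta)N. \tag{6}$$

In particular, $H(Y)\ge(\ell-\delta)N$. Put $z_j=\Pr(j\notin Y)$ and $J=\{j:1/4\le z_j\le3/4\}$. Subadditivity of entropy and Pinsker's inequality $\ell-h(z)\ge2(z-\frac12)^2$ give
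$$N-|J|\le8\delta N. \tag{7}$$

For $1\le m\le s$, define
$$A_m=\bigcup_{i\le m}X_i,\qquad S_m=J\setminus\bigcup_{i>m}X_i,\qquad G_m(\gamma)=\frac1NH\bigl(T_\gamma(A_m\cap S_m)\bigm|S_m\bigr).$$
The sets $A_m$ and $S_m$ are independent. By Lemma 6, $G_m$ is concave. Also $G_m(1)=0$.

**Lemma 8.** *With $x=m/s$,*
$$G_m(\gamma)\le x\ell+\delta\quad(0\le\gamma\le1),\qquad G_m(0)\ge x\ell-7\delta. \tag{8}$$

*Proof.* Let $\mathbf X=(X_i)_{i>m}$ and $V=T_\gamma(A_m\cap S_m)\cup\bigcup_{i>m}X_i$. By (6),
$$N\ell\ge H(V)=I(\mathbf X;V)+H(V\mid\mathbf X)\ge(1-x)(\ell-\delta)N+NG_m(\gamma).$$
This gives the first bound. For the second, (6), independence and (7) give
$$x(\ell-\delta)N\le I\bigl((X_i)_{i\le m};Y\bigr)\le H(Y\mid\mathbf X)\le NG_m(0)+8\delta\ell N,$$
and $1+8\ell<7$. ∎

### Step 2. The loss from doubling

Put $\beta=e^{-80}/20$ and $\kappa=\beta^4/20$. Fix $x_0\in(0,\kappa/18]$ so small that
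$$3x^2h(3x/2)+h(9x^3/4)\le\kappa x^2\qquad\text{for }0<x\le x_0. \tag{9}$$
This is possible because the left side is $O(x^3\ln(1/x))$. Note that $x_0<1/100$.

**Lemma 9.** *If $x=m/s\le x_0$ and $\delta\le x^3$, then $G_{2m}(x)\le2G_m(x)-\kappa x^2$.*

*Proof.* Write $A=A_m$, $B=X_{m+1}\cup\dots\cup X_{2m}$ and $S=S_{2m}$. These three sets are independent, and $S\setminus B=S_m$. For $j\in J$ we have $\Pr(j\in A)=1-z_j^{\,x}$, so
$$x/4\le\Pr(j\in A)=\Pr(j\in B)\le3x/2,\qquad\Pr(j\in S)\ge1/4. \tag{10}$$
Using independent thinnings, put
$$U=T_x(A\cap S),\qquad U'=T_x(B\cap S),\qquad W=U\cup U'.$$
Given $S$, the sets $U$ and $U'$ are independent and identically distributed. Since $S\setminus B=S_m$,
$$H(U\setminus B\mid B,S)=NG_m(x). \tag{11}$$

*(a) The set $U$ is unpredictable.* Let $g(\gamma)=\frac1NH(T_\gamma(A\cap S)\mid S)$. Apply Lemma 5 conditionally on $S$. With (8), (10) and (11), it gives
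$$g(x)\le\frac{x\ell+x^3}{1-3x/2}\le x\ell+2x^2\le x.$$
Also $g(0)\ge G_m(0)\ge x\ell-x^2$, so $g(x)-g(0)\le 3x^2$.

Put $p_j=\Pr(U_j=1\mid U_{-j},S)$. Applying (3) conditionally on $S$ and averaging yields
$$\frac1N\sum_{j\in J}\mathbb E[-p_j\ln(1-p_j)]\le4x.$$
By (7) and (10),
$$\omega:=\frac1N\sum_{j\in J}\mathbb Ep_j\ge(1-8\delta)(1-x)\frac x{16}\ge\frac x{20}.$$
Jensen's inequality for the exponential function, with weights $p_j/(N\omega)$, now gives
$$\frac1N\sum_{j\in J}\mathbb E[p_j(1-p_j)]\ge\omega e^{-4x/\omega}\ge\beta x. \tag{12}$$

*(b) The union creates dependence.* Apply Lemma 7 conditionally on $S$, with $\eta=\beta^2/5$. Its parameters satisfy $a_j(S)\le3x/2$. By (12) and Cauchy–Schwarz, $\frac1N\sum_{j\in J}\mathbb E\,v_j(S)^2\ge\beta^2x^2$. Therefore
$$\frac1NI(U;U'\mid W,S)\ge\Bigl(\frac15-\frac9{100}\Bigr)\beta^4x^2\ge2\kappa x^2. \tag{13}$$

*(c) The entropy of the union.* The chain rule and the conditional independence of $U$ and $U'$ give
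$$H(W\mid S)=H(W\mid U,S)+H(W\mid U',S)-I(U;U'\mid W,S).$$
By symmetry, each of the first two terms on the right equals $H(U\setminus U'\mid U',S)$.

Let $K=(B\cap S)\setminus U'$. Then $U\setminus U'=(U\setminus B)\cup(U\cap K)$ and $\mathbb E|K|\le\frac32x^2N$. Given $S$, the set $U$ is independent of $(B,U')$, and it contains each coordinate with probability at most $3x/2$. Using (11),
$$H(U\setminus U'\mid U',S)=H(U\setminus U'\mid U',B,S)\le NG_m(x)+\tfrac32x^2N\,h(3x/2).$$
Together with (13), this gives
$$\frac1NH(W\mid S)\le2G_m(x)+3x^2h(3x/2)-2\kappa x^2. \tag{14}$$

*(d) Comparison with the thinned union.* Let $W^*=U\cup(U'\setminus A)$. Given $(A,B,S)$, it has the law of $T_x((A\cup B)\cap S)$. Thus $H(W^*\mid S)=NG_{2m}(x)$.

We have $W^*\subseteq W$ and $W\setminus W^*=(U'\cap A)\setminus U$. By (10), each coordinate lies in this difference with probability at most $(3x/2)^2x$. Since $W$ and $W\setminus W^*$ determine $W^*$,
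$$G_{2m}(x)\le\frac1NH(W\mid S)+h(9x^3/4).$$
The lemma follows from (14) and (9). ∎

### Step 3. Iteration

Call $m$ *admissible* if $x=m/s$ satisfies $\delta^{1/3}\le x\le x_0$. For such $m$, define
$$d(m)=\frac{G_m(0)-G_m(x)}{x^2}.$$
By (8), $d(m)\ge-8\delta/x^2\ge-1$. Concavity and $G_m(1)=0$ give $G_m(x)\ge(1-x)G_m(0)$, so $d(m)\le G_m(0)/x\le\ell+x^2\le1$. Hence
$$|d(m)|\le1. \tag{15}$$

Suppose $m$ and $2m$ are both admissible. By (8), $G_{2m}(0)\ge2G_m(0)-9\delta$. Concavity of $G_{2m}$, followed by Lemma 9, gives
$$d(2m)=\frac{G_{2m}(0)-G_{2m}(2x)}{4x^2}\ge\frac{G_{2m}(0)-G_{2m}(x)}{2x^2}\ge d(m)+\frac\kappa2-\frac{9\delta}{2x^2}.$$
Since $\delta/x^2\le x\le\kappa/18$,
$$d(2m)\ge d(m)+\kappa/4. \tag{16}$$

Now choose
$$r=\lceil9/\kappa\rceil,\qquad x_1=2^{-r}x_0,\qquad\delta=(x_1/2)^3,\qquad s_0=\lceil1/x_1\rceil.$$
For $s\ge s_0$, put $m_0=\lfloor x_1s\rfloor$, so that $x_1/2\le m_0/s\le x_1$. Then $m_0,2m_0,\dots,2^rm_0$ are all admissible. By (16),
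$$d(2^rm_0)-d(m_0)\ge r\kappa/4>2,$$
which contradicts (15). So (5) is impossible, and Theorem 2 follows. ∎

**Proof of Corollary 3.** Independence of $L$ and existence of the limit are Proposition 4(c),(d). The limit is at least $\ln2$ because $C(s)\ge\underline C(s)$ and $s\underline C(s)\to\ln2$ [1]. It is at most $1-c$ by Theorem 2. ∎
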